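# Hidden symmetry enforces universal roughness in nonreciprocal XY models and advected surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional nonreciprocal random bond XY model and a surface advected by quenched velocities share one hydrodynamic equation. Its phase variance was recently predicted to grow with system size as $(\ln L)^\eta$, with a nonuniversal exponent $\eta\ge 1/2$. We show that this equation has a hidden projective symmetry, which identifies it with the $CP^{N-1}$ nonlinear sigma model at $N=1$. A Ward identity, valid to all orders in perturbation theory, ties the disorder variance to the stiffness and the advective coupling, and so forces it to renormalize. For weak disorder with any nonzero longitudinal and transverse parts, the exponent is universal: $\eta=3$. We also obtain the $\ln\ln L$ correction and the entire crossover in closed form. Spin waves alone therefore destroy quasi-long-range order.

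---

In the two-dimensional (2D) equilibrium XY model, spin waves make the phase variance grow as $\ln L$ with the system size $L$, which gives quasi-long-range order (QLRO) [1]. Nonreciprocal couplings break detailed balance and can change this picture [2]. Mukherjee and Basu [3] showed that the nonreciprocal random bond XY model (NRB XY model) and an active surface carried by quenched tangential velocities obey the same hydrodynamic equation. Their renormalization group (RG) analysis gave a variance $(\ln L)^\eta$ with $\eta=(\mu+3)/2\mu$, where $\mu$ is the ratio of the transverse to the longitudinal disorder variance. For $\mu>3$ this would be order stronger than QLRO. The prediction rests on $\mu$ being unrenormalized.

Without noise, the same equation describes a tracer in a random force field [4–8]. There, $\mu$ has been known since 1985 to flow to 1 at one loop [5], and the case $\mu=1$ has been carried to two and three loops [4,7]. The two-particle contact vertex, which plays the role of the noise here, was renormalized at one loop for reacting particles [8]. Rigorous results exist for a tracer in purely transverse or purely longitudinal disorder [9]. These works do not consider the phase variance.

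In this Letter we find a hidden symmetry of the disorder-averaged theory, and we use it to determine the steady-state variance $W^2$ of the phase or height. For weak disorder with any bare ratio $0<\mu_0<\infty$,

$$
W^2=A\left[\ln\frac La+(\Delta-2)\ln\ln\frac La+o(1)\right]^3,\qquad L\to\infty . \tag{1}
$$

The amplitude $A$ and the length $a$ are nonuniversal, but the exponent 3 is universal. The number $\Delta$, defined in Eq. (5), is an RG invariant to all orders. It vanishes whenever the disorder correlations have finite range, in particular for independent bonds. The coefficient $-2$ of the second term is then universal too.

We also find the whole approach to Eq. (1). Let $\kappa_0$, $\bar D_0$ and $g_0$ be the bare stiffness, noise strength and dimensionless disorder strength, and let $\Lambda$ be the wavevector cutoff. To leading order in weak disorder, at fixed $g_0\ln\Lambda L$,

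$$
W^2=\frac{\bar D_0}{6\pi\kappa_0g_0}\,(m^3-1),\qquad
g_0\ln\Lambda L=\mu_0(m-1)-(\mu_0-1)\ln m ,\qquad m\ge1 . \tag{2}
$$

This gives the following phase diagram in the plane of the longitudinal and transverse variances $D_L$ and $D_T$.

| Bare disorder | Variance $W^2$ | Stiffness at scale $L$ |
|---|---|---|
| $D_L=0$ | $\propto(\ln L)^{1/2}$ | $\propto(\ln L)^{1/2}$ |
| $D_L>0,\ D_T>0$ | $\propto(\ln L)^3$ | tends to $\mu_0\kappa_0$ |
| $D_T=0$ | $\propto L^{3g_0}$ | $\propto L^{-g_0}$ |

The three regions of Ref. [3] merge into one phase. Sub-logarithmic roughness survives only on the axis $D_L=0$.

We now derive these results. The hydrodynamic equation is [3]

$$
\partial_t\theta=\kappa\nabla^2\theta+\lambda\,\mathbf F\cdot\nabla\theta+\zeta . \tag{3}
$$

The noise $\zeta$ is Gaussian and white, with strength $2\bar D$. The quenched field $\mathbf F$ is Gaussian, with zero mean and

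$$
\overline{F_i(\mathbf k)F_j(\mathbf k')}=2(2\pi)^2\delta(\mathbf k+\mathbf k')\,[D_LQ_{ij}(\mathbf k)+D_TP_{ij}(\mathbf k)] , \tag{4}
$$

where $Q_{ij}=k_ik_j/k^2$ and $P_{ij}=\delta_{ij}-Q_{ij}$. Overlines denote disorder averages, and angular brackets denote noise averages. The dimensionless parameters are

$$
g=\frac{\lambda^2D_L}{2\pi\kappa^2},\qquad \mu=\frac{D_T}{D_L},\qquad \Delta=\frac{\mu-1}{g}. \tag{5}
$$

The spectrum (4) is analytic at $\mathbf k=0$ only if $D_L=D_T$. This is why finite-range disorder has $\Delta=0$.

In the linear theory the equal-time structure factor is $C(k)=\bar D/\kappa k^2$. With disorder, the RG gives

$$
C(k)=\frac{\bar D(\ell)}{\kappa(\ell)k^2}\,[1+O(g,\mu g)],\qquad
W^2=\int_{1/L<k<\Lambda}\frac{d^2k}{(2\pi)^2}\,C(k), \tag{6}
$$

with all parameters evaluated at $\ell=\ln(\Lambda/k)$.

The flow of these parameters is constrained by a symmetry that cannot be seen in Eq. (3). Introduce the response field $\hat\theta$ and average over $\mathbf F$. Write time as an index $a$ that is summed when repeated, and define

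$$
\Upsilon=\frac{\kappa}{\lambda^2D_L},\qquad p_a=-\frac{\hat\theta_a}{\Upsilon},\qquad A_i=p_a\partial_i\theta_a .
$$

The part of the action that contains the stiffness and the disorder becomes

$$
S_0=-\frac1{2\pi g}\int d^2x\,\big(\partial_ip_a\,\partial_i\theta_a+A_iA_i\big)
-\frac{\Delta}{2\pi}\int\!\frac{d^2k}{(2\pi)^2}\,A_i(-\mathbf k)P_{ij}A_j(\mathbf k). \tag{7}
$$

The first term is the $CP^{N-1}$ sigma model at $N=1$, with negative coupling, and $\mathbf A$ is its gauge connection. The second term involves only the topological density $\nabla\times\mathbf A$. Both terms are invariant under projective transformations of $\theta$. In Appendix A we show that, to all orders,

$$
D_T-D_L,\qquad \frac{\kappa}{\lambda D_L},\qquad\text{and hence}\quad
\Delta=2\pi(D_T-D_L)\Big(\frac{\kappa}{\lambda D_L}\Big)^2 \tag{8}
$$

do not flow. So $D_L$ can stay fixed only if $\kappa/\lambda$ does, and the graphs of Ref. [3] already show that $\kappa/\lambda$ flows when $D_T>0$.

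The one-loop calculation in Appendix B confirms this. With no rescaling of lengths, times or fields,

$$
\frac{d\ln\kappa}{d\ell}=(\mu-1)g,\qquad
\frac{d\ln\bar D}{d\ell}=2g,\qquad
\frac{d\ln\lambda}{d\ell}=-g,\qquad
\frac{dD_L}{d\ell}=\frac{dD_T}{d\ell}=gD_T . \tag{9}
$$

The first three relations agree with Ref. [3]. The last comes from two box graphs that are absent there, and it is exactly what Eq. (8) requires. Although $\theta$ does not act back on $\mathbf F$, the coarse-grained drift is not just the slow part of $\mathbf F$. A fast longitudinal mode and a fast transverse mode combine to give an additional slow drift. From Eq. (9),

$$
\frac{dg}{d\ell}=-\mu g^2,\qquad \frac{d\mu}{d\ell}=-\mu(\mu-1)g , \tag{10}
$$

which is the known tracer flow [5,6].

To solve Eq. (9), put $m=\lambda_0/\lambda$, so that $d\ln m/d\ell=g$. Then $\bar D=\bar D_0m^2$ and $D_T=D_{T0}\,m$. The invariants (8) give $D_L/D_{L0}=\mu_0m-\mu_0+1$ and $g=g_0\kappa_0/(\kappa m)$. Hence

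$$
\frac{\kappa}{\kappa_0}=\frac{\mu_0}{\mu}=\mu_0-\frac{\mu_0-1}{m},\qquad
\frac{dm}{d\ell}=g_0\frac{\kappa_0}{\kappa}. \tag{11}
$$

Integrating the last equation gives the second relation in Eq. (2). The stiffness cancels from the variance:

$$
W^2=\int\frac{d\ell}{2\pi}\,\frac{\bar D}{\kappa}=\frac{\bar D_0}{2\pi\kappa_0g_0}\int_1^m m'^2\,dm' .
$$

This is the first relation in Eq. (2).

For $0<\mu_0<\infty$ we have $m\simeq g_0\ell/\mu_0$ at large $\ell$, so at weak disorder $A=\bar D_0g_0^2/(6\pi\kappa_0\mu_0^3)$. For $\mu_0=0$ we have $m=(\Lambda L)^{g_0}$. For $\mu_0\to\infty$ at fixed $g_T=\mu_0g_0$, Eq. (2) becomes

$$
W^2=\frac{\bar D_0}{2\pi\kappa_0g_T}\Big(\sqrt{1+2g_T\ln\Lambda L}-1\Big),
$$

which recovers the exponent $1/2$ of Ref. [3]. These three cases are the rows of the table.

The value $\mu_0=3$ keeps a meaning. The reduced stiffness $\kappa/\bar D$ has logarithmic derivative $(\mu-3)g$, so for $\mu_0>3$ it rises at first. It peaks at $m=3(\mu_0-1)/2\mu_0$, where the running $\mu$ equals 3, and eventually falls as $\ell^{-2}$. The strongly ordered state of Ref. [3] is this transient.

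We next show that higher loops leave the exponent unchanged, and we find the correction in Eq. (1). The flow of $g$ is a power series in $g$ and $\mu g$. The two axes $D_L=0$ and $D_T=0$ are invariant, because incompressibility and detailed balance survive coarse-graining [5,6]. On the first axis $g=0$, and on the second $g=-1/\Delta$ is constant. The series therefore vanishes on both axes, and

$$
\frac{dg}{d\ell}=-\mu g^2\,[1+O(g,\mu g)],\qquad \mu=1+\Delta g .
$$

It follows that weak disorder stays weak, and that $g\to0$ and $\mu\to1$, however large or small $\mu_0$ is. In this limit the two-loop sigma model result gives (Appendix B)

$$
\frac{dg}{d\ell}=-g^2+(2-\Delta)g^3+O(g^4). \tag{12}
$$

With $u=1/g$, Eq. (12) integrates to

$$
u=\ell+(\Delta-2)\ln\ell+\text{const}+O(\ln\ell/\ell).
$$

Since $\mu-1=\Delta g$, we also have $d\ln\kappa/d\ell=O(g^2)$ and $d\ln\bar D/d\ell=2g+O(g^2)$. Thus $\kappa$ has a finite limit, and Eq. (6) gives $k^2C(k)\propto u^2[1+b/u+O(u^{-2})]$ for some constant $b$. Integrating over $\ell$ yields $W^2=A[u+b'+O(1/u)]^3$. Absorbing the constants into $a$ gives Eq. (1). Higher loops affect only $A$, $a$ and the $o(1)$ term.

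The exponent has a simple origin. The slow phase feels the noise weighted by the stationary density $\rho$ of a tracer in the drift $\lambda\mathbf F$. Compressible disorder makes this density uneven, with $\overline{\rho^2}/\overline\rho^{\,2}\propto\ell^2$. Summing this enhancement over scales gives $\ell^3$. Appendix C checks the enhancement against an exact lattice identity.

We finally turn to spin correlations in the NRB XY model. For each realization of $\mathbf F$ the spin waves are Gaussian. The typical correlation function therefore obeys

$$
\overline{\ln\langle\cos[\theta(\mathbf r)-\theta(\mathbf 0)]\rangle}
=-\tfrac12\,\overline{\langle[\theta(\mathbf r)-\theta(\mathbf 0)]^2\rangle}
\simeq-A\ln^3(r/a). \tag{13}
$$

This decay is faster than any power of $r$. QLRO is thus lost at any nonzero noise, without any conjecture about vortices.

In summary, the hydrodynamic theory of NRB XY models and advected surfaces is a projective sigma model, and its variance follows the universal law (1) with the crossover (2). The exponent 3 by itself follows once the tracer flow of Ref. [5] is combined with the noise correction of Ref. [3]. To our knowledge, the laws (1) and (2), the sigma model representation, and the all-orders invariance of $\Delta$ have not been given before. These are perturbative RG results for disorder in the basin of $g=0$, not mathematical theorems; the theorem in Appendix C is rigorous. We have not treated strong disorder, vortices, or the long-range disorder and noise of Ref. [10].

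## Appendix A: Derivation of the sigma model and its Ward identity

Only the products $\lambda^2D_{L,T}$ enter the disorder average. To define $\lambda$ separately, we add a weak nonrandom probe $\mathbf f(\mathbf x)$ to $\mathbf F$. The averaged weight is $e^{-S}$, with

$$
S=\int d^2x\,dt\,(\hat\theta\,\partial_t\theta-\bar D\hat\theta^2)+S_0,
$$

$$
S_0=\int d^2x\,\big[\kappa\,\partial_i\hat\theta_a\partial_i\theta_a-\lambda^2D_LI_iI_i-\lambda f_iI_i\big]
-\lambda^2(D_T-D_L)\int\!\frac{d^2k}{(2\pi)^2}\,I_i(-\mathbf k)P_{ij}I_j(\mathbf k), \tag{A1}
$$

where $I_i=\hat\theta_a\partial_i\theta_a$.

Let the time index take $n$ values. A closed index loop is a closed loop of response functions, which vanishes by causality, so we must set $n=0$. Frequency is conserved along each response line. It acts as a mass and does not affect the counterterms of $S_0$. Neither does the noise, because Eq. (3) is linear in $\theta$.

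Substituting $\hat\theta=-\Upsilon p$ and using $\kappa\Upsilon=1/2\pi g$ turns Eq. (A1) into Eq. (7), plus the probe term $\lambda\Upsilon\int\mathbf f\cdot\mathbf A$.

*Counterterms.* Both fields are dimensionless in 2D. Counterterms of $S_0$ are local and contain two gradients, with $\mathbf f$ counting as one. They respect spatial rotations and reflections, constant shifts of $\theta_a$, and the $GL(n)$ transformations $\theta\to M\theta$, $\hat\theta\to (M^{T})^{-1}\hat\theta$.

Shift invariance puts a gradient on every $\theta$, and $GL(n)$ pairs every $\theta$ with a $\hat\theta$. Only the three local terms of Eq. (A1) are therefore allowed. In particular, the symmetry found below requires no tuning of the microscopic model. The term $\hat\theta\,\partial_t\theta$ has no counterterm, since every external $\theta$ leg carries a gradient. So the fields need no rescaling.

The nonlocal term can be generated by an auxiliary Gaussian field that couples like $\mathbf f$. Only closed index loops could correct its propagator. Hence $D_T-D_L$ is not renormalized, which is the first statement in Eq. (8).

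*Symmetry.* Define the $(n+1)$-component vectors

$$
v=(1,\theta_a),\qquad w=(1-p_b\theta_b,\;p_a),\qquad w\cdot v=1 .
$$

Then $A_i=w\cdot\partial_iv$, and

$$
\partial_ip_a\,\partial_i\theta_a+A_iA_i=(\partial_i+A_i)w\cdot(\partial_i-A_i)v . \tag{A2}
$$

The right side is invariant under $v\to Mv$, $w\to(M^T)^{-1}w$ for constant $M\in SL(n+1)$. It is also invariant under local rescalings $v\to v/h$, $w\to hw$, which we use to restore $v_0=1$. (Metrics of this form are known to describe paracomplex projective space [11].) Besides shifts and $GL(n)$, this gives the transformations

$$
\theta_a\to\frac{\theta_a}{h},\qquad p_a\to h\,[p_a-c_a(1-p_b\theta_b)],\qquad h=1+c_b\theta_b , \tag{A3}
$$

with constant $c_a$. Under them $\mathbf A\to\mathbf A-\nabla\ln h$, so the transverse term in Eq. (7) is invariant too. The form $dp_a\wedge d\theta_a$ is preserved, and with it the integration measure. For small $c$,

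$$
\delta\theta_a=-(c_b\theta_b)\theta_a,\qquad
\delta\hat\theta_a=(c_b\theta_b)\hat\theta_a+(\hat\theta_b\theta_b)c_a+\Upsilon c_a , \tag{A4}
$$

$$
\delta S_0=\lambda\Upsilon\int d^2x\,(\nabla\cdot\mathbf f)\,c_a\theta_a . \tag{A5}
$$

*Ward identity.* We follow the standard method for nonlinearly realized symmetries [12]. We use dimensional regularization, which respects Eq. (A3). Couple sources $K_a$ and $\hat K_a$ to the two variations (A4). The transformations (A3) commute with one another, so taking $c_a$ anticommuting makes $\delta$ nilpotent. The effective action $\Gamma$ then obeys

$$
\int d^2x\left[\frac{\delta\Gamma}{\delta K_a}\frac{\delta\Gamma}{\delta\theta_a}
+\frac{\delta\Gamma}{\delta\hat K_a}\frac{\delta\Gamma}{\delta\hat\theta_a}\right]
=\lambda\Upsilon\int d^2x\,(\nabla\cdot\mathbf f)\,c_a\theta_a . \tag{A6}
$$

The right side has no loop corrections, because it is linear in $\theta$. By induction on the number of loops, the action with counterterms obeys Eq. (A6) with the same right side.

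It remains to find the counterterms that involve the sources. The sources have dimension two, so these counterterms are linear in them and contain no gradients. Under a shift of $\theta$, the variations (A4) change by terms at most linear in the fields, which need no counterterms. The source counterterms are therefore independent of $\theta$.

Under $GL(n)$, $c$ transforms like $\hat\theta$. No expression linear in $c$ and built from $\hat\theta$ alone transforms like $\delta\theta_a$. The only one that transforms like $\delta\hat\theta_a$ is a constant times $c_a$. So the sole effect of renormalization on Eq. (A4) is a change $\Upsilon\to\Upsilon'$.

Let primes denote the parameters of the action with counterterms. At $\mathbf f=0$, Eq. (A6) says that this action is invariant under Eq. (A4) with $\Upsilon'$. This requires $\Upsilon'=\kappa'/\lambda'^2D_L'$. The terms linear in $\mathbf f$ then give $\lambda'\Upsilon'=\lambda\Upsilon$. Thus $\lambda\Upsilon=\kappa/\lambda D_L$ has no counterterm at any order, which completes the derivation of Eq. (8).

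As a check, contract $\hat\theta$ with $\theta$ in Eq. (A4). This gives $d\Upsilon/d\ell=(n+1)/2\pi\kappa=g\Upsilon$ at one loop. Hence $d\ln\lambda/d\ell=-g$, as in Eq. (9).

## Appendix B: Details of the one- and two-loop renormalization group calculations

Write $\mathbf b=\lambda\mathbf F$ and $\sigma_{L,T}=2\lambda^2D_{L,T}$, so that $g=\sigma_L/4\pi\kappa^2$ and $\mu g=\sigma_T/4\pi\kappa^2$. Let $\int_q$ run over a shell of logarithmic width $d\ell$, with $\int_qq^{-2}=d\ell/2\pi$.

Split the fields into slow and fast parts. At low frequency and to lowest order,

$$
\theta^>=\mathcal G\,(\mathbf b^>\!\cdot\nabla\theta^<+\zeta^>),\qquad
\mathcal G=(-\kappa\nabla^2-\mathbf b^<\!\cdot\nabla)^{-1}.
$$

The equation for $\theta^<$ gains the slow part of $\mathbf b^>\!\cdot\nabla\theta^>$. This has three pieces.

*Stiffness and advective coupling.* The average over $\mathbf b^>$ multiplies a slow plane wave by

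$$
\Sigma=-\int_q\frac{(k+q)_i\,[\sigma_LQ_{ij}(\mathbf q)+\sigma_TP_{ij}(\mathbf q)]\,k_j}{\kappa(\mathbf k+\mathbf q)^2-i\,\mathbf b^<\!\cdot(\mathbf k+\mathbf q)}
\simeq-\frac{\sigma_T-\sigma_L}{4\pi\kappa}\,k^2\,d\ell-\frac{\sigma_L}{4\pi\kappa^2}\,i\,\mathbf b^<\!\cdot\mathbf k\,d\ell .
$$

Comparing with $-\kappa k^2+i\,\mathbf b^<\!\cdot\mathbf k$ gives the flows of $\kappa$ and $\lambda$ in Eq. (9).

*Noise.* The term $\mathbf b^>\!\cdot\nabla\mathcal G\zeta^>$ is an additional white noise. Its strength is $2\bar D\sigma_L\int_q(\kappa q)^{-2}=2\bar D\,(2g\,d\ell)$, which gives the flow of $\bar D$.

*Disorder.* The fluctuating part of the first term is $\mathbf U\cdot\nabla\theta^<$, where

$$
U_j(\mathbf k)=\int_q\frac{i\,\mathbf q\cdot\mathbf b(\mathbf k-\mathbf q)\;b_j(\mathbf q)}{\kappa q^2}.
$$

Its spectrum at $\mathbf k\to0$ is the sum of two Wick pairings, the ladder box and the crossed box:

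$$
\int_q\frac{\sigma_L(\sigma_LQ_{ij}+\sigma_TP_{ij})}{\kappa^2q^2}-\int_q\frac{\sigma_L^2Q_{ij}}{\kappa^2q^2}
=\frac{\sigma_L\sigma_T}{4\pi\kappa^2}\,\delta_{ij}\,d\ell . \tag{B1}
$$

Higher cumulants of $\mathbf U$ are irrelevant by power counting. Since $\delta_{ij}=Q_{ij}+P_{ij}$, Eq. (B1) adds $gD_T\,d\ell$ to both $D_L$ and $D_T$. This completes Eq. (9).

*Two loops.* Change variables to $p_a=\theta_a^*/X$, with $X=1+\theta_b^*\theta_b$ and $\theta^*$ an independent field. At $\Delta=0$, Eq. (7) becomes

$$
S_0=\frac1{2\pi\tilde g}\int d^2x\left[\frac{\partial_i\theta^*_a\,\partial_i\theta_a}{X}
-\frac{(\theta_a^*\partial_i\theta_a)(\theta_b\,\partial_i\theta_b^*)}{X^2}\right],\qquad \tilde g=-g . \tag{B2}
$$

This is the Fubini–Study action of the $CP^{N-1}$ model with $N=n+1$. Its known flow is [13]

$$
\frac{d\tilde g}{d\ell}=N\tilde g^2+2N\tilde g^3+O(\tilde g^4).
$$

Both coefficients are scheme independent. At $N=1$ we obtain $dg/d\ell=-g^2+2g^3+O(g^4)$.

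For $\Delta\neq0$, an $r$-loop term in $dg/d\ell$ is a homogeneous polynomial of degree $r+1$ in $g$ and $(\mu-1)g=\Delta g^2$. Through order $g^3$, the only new contribution therefore comes from the one-loop term $-\mu g^2=-g^2-\Delta g^3$. This gives Eq. (12).

The mapping can be tested against an independent calculation. The field $p_a$ is a component of the $CP^{N-1}$ order parameter $vw^T$. In minimal subtraction, its anomalous dimension is $N\tilde g+O(\tilde g^3)$ [13]. Since $\hat\theta=-\Upsilon p$ is not rescaled, $d\ln\Upsilon/d\ell=g+O(g^3)$ at $\Delta=0$. Then $\kappa=1/2\pi g\Upsilon$ gives

$$
\frac{d\ln\kappa}{d\ell}=-2g^2+O(g^3).
$$

With $g\simeq1/\ell$ and $\ell\simeq\frac12\ln t$, the tracer diffusivity is proportional to $1+4/\ln t$. This is the result of the direct two-loop calculation [4,6].

## Appendix C: Exact identities for a lattice nonreciprocal random bond XY model

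The symmetry can be realized exactly, at any disorder strength. On a finite connected graph, consider

$$
\dot\theta_x=\sum_yJ_{xy}\sin(\theta_y-\theta_x)+\zeta_x
$$

in the spin-wave approximation. Each ordered pair of neighbors has an independent coupling $J_{xy}>0$, with probability density proportional to $J^{\alpha_{xy}-1}e^{-J}$ and $\alpha_{xy}>0$.

The tracer for this model is a random walk in a Dirichlet environment, which is known for its time-reversal property [14]. Perrel and Sabot have obtained related identities for it [15], and the theorem below may overlap with theirs. We use it as a nonperturbative check.

Choose two sites, 0 and 1, and assume that

$$
\sum_y(\alpha_{xy}-\alpha_{yx})=\Phi\,(\delta_{x0}-\delta_{x1}).
$$

The number $\Phi$ is the total imposed bias. Let $\phi$ satisfy $\phi_0=0$, $\phi_1=1$, and $\sum_yJ_{xy}(\phi_y-\phi_x)=0$ at all other sites, which we call interior. Eliminating the interior spins at zero frequency leaves the two effective couplings

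$$
J_+=\sum_yJ_{0y}\,\phi_y,\qquad J_-=\sum_yJ_{1y}\,(1-\phi_y).
$$

**Theorem.** For every $s>0$ and every nonnegative measurable function $\Psi$,

$$
\overline{\Psi(J_+,J_-)}=s^{\Phi}\;\overline{\Psi(sJ_+,J_-/s)\;e^{(1-s)J_++(1-1/s)J_-}} . \tag{C1}
$$

*Proof.* Put $h=1+(s-1)\phi$, and map $J_{xy}\to J_{xy}h_y/h_x$. Substitution shows that $\phi\to s\phi/h$, which is the lattice form of Eq. (A3). It follows that these maps form a group under multiplication of $s$, and that $J_+\to sJ_+$ and $J_-\to J_-/s$.

The sum $\sum_yJ_{xy}$ is unchanged at each interior site. At sites 0 and 1 it changes by $(s-1)J_+$ and $(1/s-1)J_-$, respectively. The product $\prod J_{xy}^{\alpha_{xy}}$ is multiplied by $(h_1/h_0)^\Phi=s^\Phi$.

It remains to show that the measure $\prod d\ln J_{xy}$ is preserved. The generator of the group is $d\ln J_{xy}/d\ln s=\phi_y-\phi_x$. On interior sites define $H_{xy}=\delta_{xy}\sum_zJ_{xz}-J_{xy}$, and extend $H^{-1}$ by zero to sites 0 and 1. Then

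$$
\frac{\partial\phi_z}{\partial J_{xy}}=(H^{-1})_{zx}\,(\phi_y-\phi_x).
$$

The divergence of the generator is therefore

$$
\sum_{x,y}J_{xy}(\phi_y-\phi_x)\big[(H^{-1})_{yx}-(H^{-1})_{xx}\big].
$$

The second term vanishes by the equation for $\phi$. Regarding $\phi$ as a diagonal matrix, the first term is $\mathrm{tr}\,([\phi,H]H^{-1})=0$. The change of variables now gives Eq. (C1). ∎

Set $\Psi=1$ and expand to second order in $\ln s$. This gives

$$
\overline{J_+-J_-}=\Phi,\qquad \mathrm{Var}(J_+-J_-)=\overline{J_++J_-}. \tag{C2}
$$

So the mean drift times the stiffness, divided by the drift variance, equals the bare bias $\Phi$ for a block of any size. This is the lattice counterpart of the invariance of $\lambda\kappa/(\lambda^2D_L)$ in Eq. (8).

Now take $\Phi=0$. Then $\rho=J_+/J_-$ is the stationary tracer density at site 1 relative to site 0. Likewise, $G=1/J_-$ is the static susceptibility of spin 1 when spin 0 is pinned. Differentiating Eq. (C1) at $s=1$, with $\Psi=\rho^iG^j$, gives

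$$
(2i+j)\,\overline{\rho^iG^j}=\overline{(\rho-1)\rho^iG^{j-1}} .
$$

The cases $(i,j)=(0,1)$, $(0,2)$ and $(1,1)$ combine to give

$$
\overline\rho=1+\overline G,\qquad \overline{\rho^2}=1+4\overline G+6\overline{G^2}. \tag{C3}
$$

The differentiation is justified when all $\alpha_{xy}>2$. The couplings $J_\pm$ are bounded above by Gamma variables, so they have exponential moments. Keeping a single path from 1 to 0 bounds $J_-$ below by a product of independent Gamma and Beta variables. Hence $G$ has a finite moment of some order above 2, and Hölder's inequality applies.

Equation (C3) tests the growth of the noise without using any graph. The test is at leading-logarithmic accuracy. Take a square of side $L$ with all $\alpha_{xy}=\alpha\gg1$. Let site 1 be its center, and merge the boundary into site 0. Then $\mu_0=1$, $\kappa_0=\alpha$, $g_0=1/2\pi\alpha$, and $\overline\rho=1+\overline G=1+g_0\ell=m$. The noise enhancement is

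$$
R(m)=\frac{\bar D}{\bar D_0}=\frac{\overline{\rho^2}}{\overline\rho^{\,2}} .
$$

Each scale adds to $G$ an amount $dm'$ times the normalized density built up to that scale. Larger scales multiply this density by independent factors of mean one. Therefore

$$
\overline{G^2}=2\int_1^m(m-m')R(m')\,dm',
$$

and Eq. (C3) becomes

$$
m^2R(m)=4m-3+12\int_1^m(m-m')R(m')\,dm' .
$$

The unique solution of this Volterra equation is $R=m^2$, in agreement with Eq. (9) to all orders in $g_0\ell$. The flows of Ref. [3] give $R=2m-1$ at $\mu=1$, which fails this test at order $(g_0\ell)^2$.
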